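\documentclass[a4paper,onecolumn,11pt]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Dissipative State Engineering of Cluster States with Interactions of Minimal Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cluster states are resources for measurement-based quantum computation, and dissipative schemes that prepare them exactly use operators as heavy as their stabilizer generators. We show that a time-independent Hamiltonian can halve this weight. For every connected bipartite graph state, the least $k$ for which a $k$-body Lindbladian on the same qubits has it as its unique steady state is $\max\{\delta,\lceil\eta/2\rceil\}$. Here $\delta$ is the smallest weight of a stabilizer and $\eta$ is the smallest weight at which the stabilizer group can be generated. One jump operator suffices, at any dissipation rate. The $D$-dimensional cluster state therefore needs $(D+1)$-body rather than $(2D+1)$-body terms, and these can be taken geometrically local. The linear cluster state is the exact steady state of a transverse-field Ising chain with one two-qubit jump operator. A second two-body chain prepares it in time $O(N\log N)$, which is optimal up to the logarithm. Finally, a universal resource state is exactly stabilized by a two-body qubit Hamiltonian and single-qubit noise, with a Liouvillian gap independent of the system size.
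\end{abstract}

\section{Introduction}

Keeping many qubits entangled is a basic task of quantum information processing. Cluster states are a natural target, because single-qubit measurements on them suffice for universal computation~\cite{RB,Hein}. They are difficult to obtain by cooling. No connected graph state on three or more qubits is the nondegenerate ground state of a two-body Hamiltonian on those qubits, and the square-lattice cluster state needs five-body terms~\cite{Nielsen,VLDB}.

Engineered dissipation makes the target an attractor of the dynamics instead. Kraus \emph{et al.}~\cite{Kraus} and Verstraete \emph{et al.}~\cite{VWC} stabilize a graph state exactly, with one jump operator for each stabilizer generator. These operators have weight $3$ on the chain and $5$ on the square lattice, and recent proposals still pump each generator directly~\cite{Guo}. Without a Hamiltonian the weight cannot be lowered, since the target must then be the unique ground state of a frustration-free parent Hamiltonian~\cite{TV}. Chaudhary~\cite{Chaudhary} recently combined a transverse-field Ising chain with $2^N-1$ jump operators, each acting on all $N$ qubits. In that scheme the Hamiltonian competes with the dissipation. The reported fidelity extrapolates to $0.986$, at a dissipation rate that grows linearly with $N$.

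Two earlier works are closest to ours. Ticozzi and Viola~\cite{TV} showed that a Hamiltonian can enlarge the set of locally stabilizable states, and treated GHZ and W states. Their GHZ example already splits a stabilizer into two halves. Dooley~\cite{Dooley} used such splittings systematically to make stabilizer states, including the linear cluster state, scar eigenstates of two-body Hamiltonians; that work concerns closed systems. A single local reservoir is also known to stabilize Gaussian states of oscillator lattices~\cite{ZV} and entangled pairs in qubit arrays~\cite{AZV,Lingenfelter}.

In this paper we take the split-stabilizer terms of Refs.~\cite{TV,Dooley} and prove that, together with one jump operator, they remove every steady state except the target. This determines the minimal interaction weight for all connected bipartite graph states (Theorem~\ref{thm:main}). It also gives explicit protocols that have unit steady-state fidelity at every dissipation rate and use lighter operators than any purely dissipative protocol can. All results are analytic.

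Section~\ref{sec2} fixes the framework and Sec.~\ref{sec3} proves the main theorem. Section~\ref{sec4} treats the linear cluster state and its preparation time. Section~\ref{sec5} covers higher dimensions and a universal resource with constant gap. Section~\ref{sec6} discusses implementation and Sec.~\ref{sec7} concludes.

\section{Theoretical Framework}
\label{sec2}

\subsection{Cluster-state entanglement}

Let $G$ be a connected graph on $N\ge2$ vertices. The graph state is $\ket G=\prod_{\{u,v\}\in G}CZ_{uv}\ket+^{\otimes N}$, and for a path we write $\ket{C_N}$. Its stabilizer group $\mathcal S$ is generated by
\begin{equation}
S_v=X_v\prod_{u\sim v}Z_u .
\end{equation}
For $T\in\mathcal S$ put $n_T=(1-T)/2$, and abbreviate $n_v=n_{S_v}$. The \emph{syndrome states}
\begin{equation}
\ket s=\prod_vZ_v^{s_v}\ket G,\qquad s\in\{0,1\}^N,
\end{equation}
form an orthonormal basis with $n_v\ket s=s_v\ket s$. We say that $\ket s$ \emph{violates} $T$ if $T\ket s=-\ket s$, and \emph{satisfies} it otherwise. A Pauli string permutes this basis up to phases, and flips exactly the stabilizers with which it anticommutes. A Pauli string that commutes with all of $\mathcal S$ belongs to $\mathcal S$ up to a phase.

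The weight of a Pauli string is the size of its support. Following Ref.~\cite{VLDB}, let $\delta$ be the least weight of a nontrivial element of $\mathcal S$. Let $\eta$ be the least $w$ such that the elements of weight at most $w$ generate $\mathcal S$. Since $G$ is connected, $\ket G$ does not factorize across any cut, and $\delta\ge2$.

\subsection{Physical model and Markovian dynamics}

The qubits evolve under a time-independent generator
\begin{equation}
\dot\rho=\mathcal L[\rho]=-iK\rho+i\rho K^\dagger+\sum_\mu L_\mu\rho L_\mu^\dagger,
\qquad K=H-\frac i2\sum_\mu L_\mu^\dagger L_\mu .
\end{equation}
We call $\mathcal L$ \emph{$k$-body} if every term of $H$ and every $L_\mu$ acts on at most $k$ qubits. It \emph{stabilizes} $\ket\psi$ if the fidelity $F(t)=\bra\psi\rho(t)\ket\psi$ tends to $1$ from every initial state. Then $\ket\psi$ is the unique steady state. Let $k_*(G)$ be the least $k$ for which a $k$-body generator on the $N$ qubits stabilizes $\ket G$.

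If a pure state $\ket\psi$ is stationary, the generator can be rewritten, with the same $k$, so that
\begin{equation}
H\ket\psi=0,\qquad L_\mu\ket\psi=0
\label{eq:standard}
\end{equation}
\cite[Prop.~1 and Cor.~1]{TV}. We always use this form. The jump operators of Ref.~\cite{Chaudhary} annihilate $\ket{C_N}$, but $\ket{C_N}$ is not an eigenstate of the Hamiltonian used there. The fidelity of that scheme is therefore below $1$ at every finite rate.

A \emph{trap} is a subspace orthogonal to $\ket\psi$ that is invariant under $K$ and all $L_\mu$. The following criterion is standard~\cite{Kraus,TV}.

\begin{lemma}
\label{lem:trap}
A generator obeying Eq.~\eqref{eq:standard} stabilizes $\ket\psi$ if and only if it has no nonzero trap.
\end{lemma}

\begin{proof}
A state supported in a trap stays there. Conversely, $\dot F=\sum_\mu\bra\psi L_\mu\rho L_\mu^\dagger\ket\psi\ge0$. If $F$ does not tend to $1$, time averaging gives a stationary state $\bar\rho$ with fidelity below $1$. Let $\Pi=1-\ket\psi\bra\psi$ and $\rho'=\Pi\bar\rho\,\Pi\neq0$. Since $\dot F=0$ in $\bar\rho$, each $L_\mu\rho'L_\mu^\dagger$ is supported in the range of $\Pi$. Hence $\mathcal L[\rho']=\Pi\mathcal L[\bar\rho]\Pi=0$. For $\ket u\in\ker\rho'$, the equation $\bra u\mathcal L[\rho']\ket u=0$ gives $L_\mu^\dagger\ket u\in\ker\rho'$. Then $\mathcal L[\rho']\ket u=0$ gives $K^\dagger\ket u\in\ker\rho'$. So the support of $\rho'$ is a trap.
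\end{proof}

\section{Dissipative Protocol for Entanglement Generation}
\label{sec3}

\subsection{Liouvillian construction}

Fix $T_1\in\mathcal S$ and a Pauli operator $\sigma$ that anticommutes with it. The only jump operator is
\begin{equation}
L=\sqrt\gamma\,\sigma\,n_{T_1},\qquad\gamma>0 .
\end{equation}
The Hamiltonian is a real combination of \emph{moves}
\begin{equation}
h=Pn_T=\tfrac12(P-PT),
\label{eq:move}
\end{equation}
where $1\ne T\in\mathcal S$ and $P$ is a Hermitian Pauli string that commutes with $T$. A move is Hermitian, annihilates $\ket G$, and applies $P$ to the states that violate $T$. If $P$ is the restriction of $T$ to half of its support, both strings in Eq.~\eqref{eq:move} have about half the weight of $T$.

Two moves $Pn_T$ and $P'n_{T'}$ are \emph{linked} if either
\begin{itemize}
\item[(a)] $T=T'$ and $P$ commutes with $P'$, or
\item[(b)] $P$ anticommutes with $T'$ and $P'$ anticommutes with $T$.
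\end{itemize}
Take moves $h_0=n_{T_1},h_1,\dots,h_M$ that form a connected graph under linking, and put
\begin{equation}
K(c)=\sum_{\alpha=0}^Mc_\alpha h_\alpha,\qquad c\in\mathbb C^{M+1}.
\end{equation}
The physical values are $c_0=-i\gamma/2$ with the other $c_\alpha$ real, but traps of $K(c)$ and $L$ make sense for all $c$.

It is not enough that the moves connect all syndromes, because they act coherently and interference can produce traps. The next lemma controls this. Let $\mathcal H'$ be a span of syndrome states that contains $\ket G$ and is invariant under $L$ and the moves. Let $r$ be the minimum over $c$ of the dimension of the largest trap inside $\mathcal H'$. Write $e_\alpha$ for the unit vectors of $\mathbb C^{M+1}$.

\begin{lemma}
\label{lem:count}
\begin{itemize}
\item[(i)] If $r=0$, then for every $\gamma>0$ and almost all real $c_1,\dots,c_M$ there is no nonzero trap in $\mathcal H'$.
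\item[(ii)] For every $c$ there is a trap $V_c\subseteq\mathcal H'$ of dimension $r$ such that $p_c(\lambda)=\det(\lambda-K(c)|_{V_c})$ is a homogeneous polynomial in $(\lambda,c)$.
\item[(iii)] The number $m$ of nonzero roots of $p_{e_\alpha}$, counted with multiplicity, does not depend on $\alpha$, and $2m\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
The largest trap $V(c)$ consists of the $\ket v\in\mathcal H'$ with $\bra Gw\ket v=0$ for all words $w$ in $K(c)$ and $L$, including the empty word. Words of length at most $2^N$ suffice. So $V(c)$ is the kernel of a matrix whose rows are homogeneous polynomials in $c$.

(i) If $r=0$, a maximal minor is a nonzero homogeneous polynomial. It remains a nonzero polynomial after setting $c_0=-i\gamma/2$, so its real zeros have measure zero.

(ii) Over the field $\mathbb C(c)$ the kernel has dimension $r$ and is invariant under $K(c)$. The characteristic polynomial $p$ of the restriction is a monic factor of $\det(\lambda-K(c))$. By Gauss's lemma $p$ is a polynomial in $(\lambda,c)$, and a factor of a homogeneous polynomial is homogeneous. On a dense open set of points $c'$, the space $V(c')$ has dimension $r$ and characteristic polynomial $p_{c'}$. For arbitrary $c$, let $V_c$ be a limit point of these spaces in the Grassmannian as $c'\to c$. Invariance, orthogonality to $\ket G$ and the characteristic polynomial all pass to the limit.

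(iii) Switch on only two linked moves, $K=aPn_T+bP'n_{T'}$. In case (a), $\det(\lambda-K)$ is a product of factors $\lambda$ and $\lambda\pm a\pm b$. In case (b), $K$ annihilates the states that satisfy both $T$ and $T'$. The other syndrome states fall into invariant triples, on which $(n_T,n_{T'})$ takes the values
\begin{equation}
(1,0)\overset{a}{\longleftrightarrow}(1,1)\overset{b}{\longleftrightarrow}(0,1).
\end{equation}
Each triple contributes $\lambda(\lambda^2-a^2-b^2)$, and the quadratic factor is irreducible. In both cases every irreducible factor has as many nonzero roots at $(a,b)=(1,0)$ as at $(0,1)$. The same then holds for the divisor $p$, and connectedness gives a common value $m$.

Finally, $V_{e_0}$ is invariant under $n_{T_1}$, and its part with $n_{T_1}=1$ has dimension $m$. The operator $L$ maps this part injectively into the part with $n_{T_1}=0$. Hence $2m\le r$.
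\end{proof}

\subsection{Minimal interaction weight}

\begin{theorem}
\label{thm:main}
For every connected bipartite graph $G$,
\begin{equation}
k_*(G)=\max\{\delta,\lceil\eta/2\rceil\}.
\end{equation}
This value is attained with a single jump operator on $\delta$ qubits, for every $\gamma>0$. The right-hand side is a lower bound for every connected graph. With $H=0$ in Eq.~\eqref{eq:standard}, one needs $k\ge\eta$.
\end{theorem}

\begin{proof}[Proof of the lower bounds]
We adapt the arguments of Refs.~\cite{VLDB,TV}. The marginal of a syndrome state on a set of qubits is determined by the signs of the stabilizers supported in that set. Suppose a $k$-body generator in the form~\eqref{eq:standard} stabilizes $\ket G$.

If $k<\delta$, every $k$-qubit marginal of $\ket G$ is maximally mixed. Then $L_\mu\ket G=0$ forces $L_\mu=0$, and the dynamics is unitary, a contradiction.

If $2k<\eta$, some $\ket s\ne\ket G$ satisfies all stabilizers of weight at most $2k$, and so has the same $2k$-qubit marginals as $\ket G$. Thus $\bra sH^2\ket s=\bra sL_\mu^\dagger L_\mu\ket s=0$, and $\ket s$ is a second steady state. If $H=0$, only $k$-qubit marginals enter, and the same argument applies whenever $k<\eta$.
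\end{proof}

\begin{proof}[Proof of the upper bound]
Let $k=\max\{\delta,\lceil\eta/2\rceil\}\ge2$. After Hadamard gates on one side of the bipartition, $\mathcal S$ is generated by strings of pure $X$ type and pure $Z$ type. A \emph{half} of such a string is its restriction to a subset of its support, where both the subset and the rest of the support have at most $k$ qubits.

\emph{Step 1: the moves.} Lemma~\ref{lem:gen} in Appendix~\ref{appA} provides independent pure generators $T_1,\dots,T_N$, with $T_1$ of weight $\delta$, that have the following property. For each $j\ge2$ there is $t(j)<j$ such that a half $P_j$ of $T_j$ anticommutes with $T_{t(j)}$, and a half $P_j'$ of $T_{t(j)}$ anticommutes with $T_j$. In particular $T_j$ and $T_{t(j)}$ have opposite types. We use the $k$-body moves
\begin{equation}
P_jn_{T_j},\qquad P_j'n_{T_{t(j)}}\qquad(2\le j\le N).
\label{eq:tree}
\end{equation}

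Let $Q$ be the support of $T_1$, and fix distinct $u,w\in Q$. We choose a Pauli matrix $\sigma_q$ on each qubit so that no nonempty product of them lies in $\pm\mathcal S$. On $Q\setminus\{u\}$ take the letters of $T_1$, whose products have weight below $\delta$. Add the other qubits one at a time. If both $X_q$ and $Z_q$ were forbidden, the two resulting elements of $\pm\mathcal S$ would anticommute, so a choice always exists.

The $2^N$ products of the $\sigma_q$, applied to $\ket G$, now give all syndrome states up to phases. The matrix $\sigma_u$ differs from the letter of $T_1$ at $u$, so it anticommutes with $T_1$. All other $\sigma_q$ commute with $T_1$. We take $L=\sqrt\gamma\,\sigma_un_{T_1}$ and add the moves
\begin{equation}
R_qn_{T_1}\quad(q\ne u),\qquad R_w=\sigma_w,\qquad R_q=\sigma_w\sigma_q\ \ (q\ne u,w).
\label{eq:hub}
\end{equation}
These are $k$-body, since $R_q$ has weight at most $2$ and $R_qT_1$ has weight at most $\delta$. The two moves with the same index in Eq.~\eqref{eq:tree} are linked by (b). Links of type (a) then connect all moves to $h_0$. We apply Lemma~\ref{lem:count} to the whole Hilbert space, and must show that $r=0$.

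\emph{Step 2: $m=0$.} Number the qubits $1,\dots,N$, and choose $c$ so that
\begin{equation}
K(c)=\Big(1+\epsilon\sum_{q\ne u}2^{-q}R_q\Big)n_{T_1},\qquad0<\epsilon<1 .
\end{equation}
The numbers $1+\epsilon\sum_q\pm2^{-q}$ are distinct and nonzero. So $n_{T_1}$ and the commuting operators $R_qn_{T_1}$ are polynomials in $K(c)$. Hence $V_c$ is invariant under $Rn_{T_1}$ for every product $R$ of the $\sigma_q$ with $q\neq u$.

Applying $L$ gives $\bra G\sigma_uR\,n_{T_1}\ket v=0$ for all $\ket v\in V_c$. The vectors $R\sigma_u\ket G$ span the range of $n_{T_1}$, so $n_{T_1}V_c=0$ and $p_c=\lambda^r$. Letting $\epsilon\to0$ gives $p_{e_0}=\lambda^r$, that is, $m=0$.

\emph{Step 3: the traps consist of dark zero modes.} By Lemma~\ref{lem:count}(ii), the traces of $K(c)$ and $K(c)^2$ on $V_c$ are a linear and a quadratic form in $c$. Both vanish at every $e_\alpha$, because $m=0$. The quadratic form is nonnegative for real $c$, where $K(c)$ is Hermitian. So both forms vanish identically. Now choose
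\begin{equation}
K(c)=H_\epsilon-in_{T_1},\qquad H_\epsilon=\sum_{j\ge2}\epsilon^jP_jn_{T_j},
\end{equation}
and let $\Pi$ be the orthogonal projector onto $V_c$. The imaginary part of $\Tr(\Pi K)=0$ gives $n_{T_1}V_c=0$. So $K$ acts on $V_c$ as $H_\epsilon$, and $\Tr(\Pi H_\epsilon^2)=0$ gives $H_\epsilon V_c=0$.

\emph{Step 4: there are no such modes.} For a syndrome state $\ket s\ne\ket G$ that satisfies $T_1$, let $j(s)\geq2$ be the index of the first generator it violates. Then
\begin{equation}
\epsilon^{-j(s)}H_\epsilon\ket s\longrightarrow P_{j(s)}\ket s\qquad(\epsilon\to0).
\end{equation}
We claim that the limits for distinct $s,s'$ are orthogonal. This is clear if $j(s)=j(s')$. Suppose $j=j(s)<i=j(s')$. The state $P_j\ket s$ violates both $T_j$ and $T_{t(j)}$, which have opposite types. The state $\ket{s'}$ satisfies both, and the pure string $P_i$ can flip at most one of them. This proves the claim.

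For small $\epsilon$, therefore, $H_\epsilon$ is injective on the span of these states $\ket s$. That span contains $V_c$, and $H_\epsilon V_c=0$ by Step~3. Hence $r=0$, and Lemmas~\ref{lem:count}(i) and~\ref{lem:trap} finish the proof.
\end{proof}

The moves~\eqref{eq:hub} couple $Q$ to distant qubits, and the couplings are only specified as generic. The protocols below are geometrically local, and all but one have explicit couplings.

\section{Performance for the Linear Cluster State}
\label{sec4}

Here $S_j=Z_{j-1}X_jZ_{j+1}$, with $Z_0=Z_{N+1}=1$. The jump operator is
\begin{equation}
L=\sqrt\gamma\,Z_1n_1=\tfrac{\sqrt\gamma}{2}\,Z_1(1-X_1Z_2).
\label{eq:jump}
\end{equation}

\subsection{Exact steady state of an Ising chain}

\begin{theorem}
\label{thm:ising}
For all $N\ge2$, all $\gamma>0$ and all nonzero real $J_j$, the jump operator~\eqref{eq:jump} and the Hamiltonian
\begin{equation}
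H=\sum_{j=1}^NJ_jZ_{j-1}Z_{j+1}n_j=\frac12\sum_{j=1}^NJ_j\,(Z_{j-1}Z_{j+1}-X_j)
\label{eq:ising}
\end{equation}
stabilize $\ket{C_N}$.
\end{theorem}

Take $J_j=2g$ and arrange the qubits in the order $\dots,5,3,1,2,4,6,\dots$. Then Eq.~\eqref{eq:ising} is the nearest-neighbor Ising Hamiltonian of Ref.~\cite{Chaudhary} with transverse field $-g$, up to three terms. The central bond is replaced by the jump operator, and qubits $2$ and $N-1$ feel a longitudinal field. The two halves of the chain are Kramers--Wannier duals of each other, and the edges of the cluster state run between them.

\begin{proof}
Let $W$ be the smallest subspace that contains $\ket{C_N}$ and is invariant under $L^\dagger$ and $K^\dagger=H+\frac{i\gamma}2n_1$. Every trap is orthogonal to $W$, so it suffices to show that $W$ is the whole space.

Label syndrome states by bit strings $y_0y_1\cdots y_N$, with $s_j=y_{j-1}\oplus y_j$. A string and its complement label the same state, so every state has a label with at least two zeros. The $j$th term of $H$ swaps $y_{j-1}$ and $y_j$, with amplitude $J_j$, if they differ, and gives zero otherwise. Also $L^\dagger\ket{00u}=\sqrt\gamma\ket{10u}$.

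We show, by induction on the number $n$ of ones, that all strings with at least two zeros lie in $W$. The case $n=0$ is the target. For $n\ge1$, all strings below have $n$ ones, $u$ is an arbitrary suffix, and $\equiv$ means equality modulo vectors already known to lie in $W$.

Applying $L^\dagger$ gives all strings $10u$. Next,
\begin{align}
K^\dagger\ket{100u}&\equiv J_1\ket{010u},\\
K^\dagger\ket{101u}&\equiv J_1\ket{011u}+J_2\ket{110u}=:\ket{\xi(u)},\\
K^\dagger\ket{\xi(0u)}&\equiv\tfrac{i\gamma}2J_1\ket{0110u}.
\end{align}
In the last line, the terms with $j\le3$ give strings that begin with $10$ or $010$, and the terms with $j\ge4$ give vectors $\ket{\xi(\cdot)}$. For $\ell=2,3,\dots$ in turn,
\begin{equation}
K^\dagger\ket{01^\ell01u}\equiv J_{\ell+2}\ket{01^{\ell+1}0u}.
\end{equation}
Every string under consideration has a second zero, so $W$ now contains all of those with $y_0\ne y_1$. Finally, for a bit $a$ with complement $\bar a$, and $\ell=1,2,\dots$ in turn,
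\begin{equation}
K^\dagger\ket{a^\ell\bar a\,a\,u}\equiv J_{\ell+1}\ket{a^{\ell+1}\bar a\,u}.
\end{equation}
This gives all remaining strings.
\end{proof}

\subsection{Fidelity and preparation time}

A Dzyaloshinskii--Moriya coupling allows a quantitative statement. It is one of the parent Hamiltonians of Ref.~\cite{Dooley}, here with a chosen coupling profile. The unitary dynamics of related $XX$ chains is known to generate graph states~\cite{Clark}.

\begin{theorem}
\label{thm:time}
\begin{itemize}
\item[(i)] Take the jump operator~\eqref{eq:jump} and the nearest-neighbor Hamiltonian
\begin{equation}
H=\frac12\sum_{j=1}^{N-1}J_j\,(Y_{j+1}Z_{j+2}-Z_{j-1}Y_j),\qquad J_j=J\sqrt{1-j/N},
\end{equation}
with $J>0$. For every $\gamma>0$ and every initial state,
\begin{equation}
1-F(t)\le N\,2^{-\lfloor t/\tau\rfloor},\qquad\tau=6N\Big(\frac1\gamma+\frac\gamma{4J^2}\Big).
\end{equation}
\item[(ii)] Let $N\ge4$. Consider any two-body generator that obeys Eq.~\eqref{eq:standard} for $\ket{C_N}$, with $\sum_\mu\|L_\mu\|^2\le\gamma$ for the jump operators on each pair of qubits. From the maximally mixed state, $F(t)\le2^{-N}e^{2\gamma t}$.
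\end{itemize}
\end{theorem}

Infidelity $\varepsilon$ is thus reached in time $O(N\log(N/\varepsilon))$ at fixed $J$ and $\gamma$. At the same dissipation strength, every exact two-body protocol needs time $\Omega(N)$.

\begin{proof}
(i) The operator $a_j=Z_jn_j$ lowers $s_j$. One has
\begin{equation}
i(a_j^\dagger a_{j+1}-a_{j+1}^\dagger a_j)=\tfrac i2Z_jZ_{j+1}(S_j-S_{j+1})=\tfrac12(Y_{j+1}Z_{j+2}-Z_{j-1}Y_j).
\end{equation}
In terms of the Jordan--Wigner fermions $f_j=a_j\prod_{l<j}S_l$, the Hamiltonian is $i\sum_jJ_j(f_j^\dagger f_{j+1}-f_{j+1}^\dagger f_j)$, and $L=\sqrt\gamma f_1$. The matrix $C_{jl}=\langle f_l^\dagger f_j\rangle$ therefore obeys $\dot C=BC+CB^T$, where the real matrix $B$ is given by
\begin{equation}
(Bx)_j=J_jx_{j+1}-J_{j-1}x_{j-1}-\tfrac\gamma2\delta_{j1}x_1,\qquad J_0=J_N=0 .
\end{equation}
It follows that $1-F\le\sum_j\langle n_j\rangle=\Tr C(t)\le N\|e^{Bt}\|^2$.

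We bound the norm with a modified energy, as in the hypocoercivity method~\cite{Villani}. For a real solution of $\dot x=Bx$, let $E=\sum_jx_j^2$ and $A=\sum_jJ_jx_jx_{j+1}$. Then $|A|\le JE$, and
\begin{align}
\dot E&=-\gamma x_1^2,\qquad\qquad\tfrac{d}{dt}x_1^2=2J_1x_1x_2-\gamma x_1^2,\\
\dot A&=\sum_j(J_{j-1}^2-J_j^2)x_j^2-\tfrac\gamma2J_1x_1x_2=\tfrac{J^2}NE-J^2x_1^2-\tfrac\gamma2J_1x_1x_2 .
\end{align}
Put $\kappa=J^2/\gamma+\gamma/4\ge J$ and $\Phi=\kappa E-A-\frac\gamma4x_1^2$. Then $\dot\Phi=-J^2E/N$ and $-JE\le\Phi\le(\kappa+J)E$. Since $E$ does not increase,
\begin{equation}
\frac{J^2t}NE(t)\le\Phi(0)-\Phi(t)\le3\kappa E(0).
\end{equation}
At $t=\tau=6\kappa N/J^2$ this gives $\|e^{B\tau}\|^2\le\frac12$. Iterating proves (i).

(ii) The product $\prod_{v\in U}S_v$ acts nontrivially on all of $U$. Checking $|U|\le2$ shows that $S_1$ and $S_N$ are the only stabilizers of weight two. Every pair other than $\{1,2\}$ and $\{N-1,N\}$ thus has a maximally mixed marginal, and carries no nonzero jump operator. Hence $\mathcal L[I]=\sum_\mu[L_\mu,L_\mu^\dagger]\le2\gamma I$. Positivity of the semigroup gives $e^{t\mathcal L}[I]\le e^{2\gamma t}I$.
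\end{proof}

\section{Extension to Higher Dimensions}
\label{sec5}

\subsection{Hypercubic cluster states}

Order the vertices of $G$ so that each $j\ge2$ has an earlier neighbor $t(j)$. Let $\partial^-j$ and $\partial^+j$ be the sets of earlier and later neighbors of $j$, and write $Z_U=\prod_{v\in U}Z_v$. The graph need not be bipartite.

\begin{theorem}
\label{thm:lattice}
Suppose $|\partial^\pm j|\le k-1$ for all $j$. For every $\gamma>0$ and almost all real $a_j,b_j$, the generator with
\begin{equation}
H=\sum_{j\ge2}\Big(a_j\,Z_{\partial^-j}\,n_j+b_j\,Z_jZ_{\partial^-t(j)}\,n_{t(j)}\Big),\qquad L=\sqrt\gamma\,Z_1n_1,
\end{equation}
stabilizes $\ket G$. It is $k$-body, and each of its terms acts within the closed neighborhood of one vertex.
\end{theorem}

\begin{proof}
With $t=t(j)$, the two moves of index $j$ are
\begin{equation}
\tfrac12\big(Z_{\partial^-j}-X_jZ_{\partial^+j}\big),\qquad\tfrac12\big(Z_jZ_{\partial^-t}-X_tZ_{\partial^+t\setminus\{j\}}\big),
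\end{equation}
and $L$ acts on $\{1\}\cup\partial^+1$. This proves the locality claims. The two moves are linked by (b), and moves with the same stabilizer are linked by (a).

Let $\mathcal H_j$ be the span of the $\ket s$ with $s_l=0$ for all $l>j$. It is invariant under $L$, $h_0=n_1$ and the moves of index at most $j$. We show by induction that $r=0$ for these moves on $\mathcal H_j$. For $j=1$ this holds because $L$ maps the only excited state to a nonzero multiple of $\ket G$.

For $j\geq2$, set $a_j=1$ and $b_j=0$. Give $h_0$ and the earlier moves the couplings $\epsilon c'$, where $\epsilon\neq0$ and $c'$ admits no nonzero trap in $\mathcal H_{j-1}$. Now $n_j$ commutes with $K$ and $L$. So $(1-n_j)V_c$ is a trap in $\mathcal H_{j-1}$, and it vanishes. Thus $V_c$ lies in the range of $n_j$. On that range $K\to Z_{\partial^-j}$ as $\epsilon\to0$, so all $r$ roots of $p_c$ tend to $\pm1$. Hence $m=r$, and $2m\le r$ forces $r=0$.

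At $j=N$, Lemmas~\ref{lem:count}(i) and~\ref{lem:trap} apply.
\end{proof}

On a $D$-dimensional box with open boundaries, the lexicographic order has $|\partial^\pm j|\le D$, so $k=D+1$ suffices. If all sides are at least $8D$, then $\eta=2D+1$ (Appendix~\ref{appB}). Theorem~\ref{thm:main} then shows that
\begin{equation}
k_*=D+1,
\end{equation}
whereas purely dissipative protocols need $2D+1$. In particular, the square-lattice cluster state is stabilized by local three-body terms and one jump operator at a corner, and no two-body generator stabilizes it.

\subsection{A universal resource with a size-independent Liouvillian gap}

The restriction to three-body terms concerns the square lattice, not universality. Call a graph \emph{cellular} if its vertices are partitioned into paths $1,2,\dots,\ell$ of a fixed length $\ell\ge2$, called cells, with the following property: the remaining edges join different cells, form a matching, and avoid vertex $1$ of every cell. Let $j^*$ be the partner of $j$ in the matching, and set $Z_{j^*}=1$ if there is none. The Liouvillian gap is the least value of $-\operatorname{Re}\lambda$ over the nonzero eigenvalues $\lambda$ of $\mathcal L$.

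\begin{theorem}
\label{thm:universal}
Let $G$ be cellular, and fix $J\ne0$ and $\gamma>0$. Give every cell the two-body terms
\begin{equation}
H_{\rm cell}=\frac J2\sum_{j=1}^\ell\big(Z_{j-1}Z_{j+1}-X_jZ_{j^*}\big),\qquad L_{\rm cell}=\tfrac{\sqrt\gamma}2Z_1(1-X_1Z_2),
\label{eq:cell}
\end{equation}
with $Z_0=Z_{\ell+1}=1$. The resulting generator stabilizes $\ket G$. There are constants $\Delta,C>0$, depending only on $\ell$, $J$ and $\gamma$, such that its gap equals $\Delta$ and
\begin{equation}
1-F(t)\le CNe^{-\Delta t/2}
\end{equation}
for every initial state. Already for $\ell=4$, these states include a universal resource for measurement-based quantum computation.
\end{theorem}

\begin{proof}
Let $U$ be the product of the $CZ$ gates on the matching. It maps the product of the cells' linear cluster states to $\ket G$. Conjugation by $U$ fixes every $Z_j$ and exchanges $X_j$ with $X_jZ_{j^*}$. It therefore turns Eq.~\eqref{eq:cell} into independent copies of the generator of Theorem~\ref{thm:ising} on $\ell$ qubits.

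One copy converges to its target, so it has a gap $\Delta>0$ and infidelity at most $Ce^{-\Delta t/2}$. The eigenvalues of the full generator are sums of eigenvalues of the copies, so its gap is also $\Delta$. A union bound over the cells gives the estimate on $F$.

For the last claim, take any connected graph $\Gamma$ of maximum degree three. Replace each vertex by a cell with $\ell=4$, and attach its edges to distinct vertices among $2,3,4$. We use the measurement rules of Ref.~\cite{Hein}, which hold up to known single-qubit Clifford corrections. Measuring $Z$ deletes a vertex. Measuring $Y$ on a vertex with exactly two neighbors, which are not adjacent, replaces it by an edge between them. Delete every vertex $1$ and every unmatched vertex $2$ or $4$. What is left is a subdivision of $\Gamma$, and $Y$ measurements reduce it to $\Gamma$. The honeycomb lattice has degree three, and its graph state is universal~\cite{VMDB}.
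\end{proof}

The preparation time is $O(\log N)$, as for the standard many-body pumping of graph states~\cite{KRW}. It is obtained here with two-body terms and four qubits per honeycomb site. By Ref.~\cite{VLDB}, none of these states is the unique ground state of a two-body Hamiltonian on the same qubits.

\section{Experimental Realization}
\label{sec6}

The jump operator~\eqref{eq:jump} can be replaced by ordinary noise on one auxiliary qubit $a$. No adiabatic elimination is involved.

\begin{lemma}
\label{lem:aux}
Suppose that $H$, with $H\ket G=0$, and the jump operator~\eqref{eq:jump} stabilize $\ket G$, where vertex $2$ is the only neighbor of vertex $1$. For any nonzero real $g,g'$, take
\begin{equation}
H'=H+\tfrac g2X_a(Z_2-X_1)+g'\ket1\!\bra1_a\,Z_1 .
\end{equation}
Let the only jump operators be the decay $\ket0\!\bra1_a$ and the dephasing $\ket1\!\bra1_a$, at any positive rates. Then $\ket0_a\ket G$ is stabilized.
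\end{lemma}

\begin{proof}
Since $(Z_2-X_1)/2=Z_2n_1$, Eq.~\eqref{eq:standard} holds. A trap is invariant under $\ket1\!\bra1_a$, and hence under $H'$. It has the form $(\ket0\otimes V_0)\oplus(\ket1\otimes V_1)$, with $V_0\perp\ket G$. Invariance under the decay and under $H'$ gives
\begin{equation}
V_1\subseteq V_0,\qquad HV_0\subseteq V_0,\qquad Z_2n_1V_0\subseteq V_1,\qquad(H+g'Z_1)V_1\subseteq V_1 .
\end{equation}
These imply $Z_1V_1\subseteq V_0$ and $n_1V_0=(Z_2n_1)^2V_0\subseteq V_1$. So $V_0$ is invariant under $H$, $n_1$ and $Z_1n_1$, and is a trap of the original generator. By Lemma~\ref{lem:trap}, $V_0=0$, and then $V_1=0$.
\end{proof}

The added terms commute with the unitary $U$ in the proof of Theorem~\ref{thm:universal}. That theorem therefore holds, with new constants, when each cell has its own auxiliary qubit. A static, geometrically local two-body Hamiltonian and single-qubit noise then stabilize a universal resource exactly, with constant gap.

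Exactness requires the two Pauli strings of each move to have matched coefficients. For the cellular protocol, small errors have a small local effect. Add a perturbation $\mathcal E$ made of Lindbladian terms of bounded weight and norm at most $\epsilon$, with a bounded number of terms on each qubit. The operator $O_v=\int_0^\infty e^{t\mathcal L^\dagger}[n_v]\,dt$ is supported on one cell and its neighboring vertices. Its norm is bounded independently of $N$, and $\mathcal L^\dagger[O_v]=-n_v$. Every steady state of $\mathcal L+\mathcal E$ thus has
\begin{equation}
\langle n_v\rangle=\langle\mathcal E^\dagger[O_v]\rangle=O(\epsilon),
\end{equation}
uniformly in $N$.

\section{Conclusion}
\label{sec7}

A Hamiltonian that annihilates a graph state can carry stabilizer violations to a single place, where one jump operator removes them. This lowers the interaction weight needed for exact stabilization from $\eta$ to $\max\{\delta,\lceil\eta/2\rceil\}$ for every connected bipartite graph, and no time-independent Markovian protocol on the same qubits does better. Two-body terms suffice for the linear cluster state, in nearly optimal time. They also suffice for a universal resource, in logarithmic time.

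Two questions remain open. We do not know whether the formula for $k_*$ holds for all non-bipartite graphs, since our proof uses the two types of generators in Step~4 and in Appendix~\ref{appA}. Also, Theorems~\ref{thm:main} and~\ref{thm:lattice} give no convergence rate. In particular, we have not shown that the three-body protocol on the square lattice converges in polynomial time.

\appendix

\section{Construction of the generators}
\label{appA}

We use the setting of the proof of Theorem~\ref{thm:main}, so $k\ge2$ and $2k\ge\eta$. Call two pure strings \emph{adjacent} if each has a half that anticommutes with the other.

\begin{lemma}
\label{lem:gen}
The group $\mathcal S$ has $N$ independent pure generators of weight at most $2k$, one of them of weight $\delta$, whose adjacency graph is connected.
\end{lemma}

Listing these generators along a spanning tree, starting from one of weight $\delta$, gives the order used in Step~1.

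\begin{proof}
Each element of $\mathcal S$ is the product of an $X$-type and a $Z$-type element, neither of them heavier than itself. Choose independent pure generators of least total weight. No generator can occur in the expansion of a lighter pure element, since it could be exchanged for that element. This has three consequences.
\begin{itemize}
\item Some generator has weight $\delta$.
\item All generators have weight at most $\eta$.
\item No generator's support strictly contains the support of a nontrivial stabilizer of the same type. Otherwise the generator would be a product of two lighter pure elements.
\end{itemize}

\emph{Overlapping generators.} Take generators of opposite types whose supports $x$ and $z$ intersect. They commute, so $|x\cap z|$ is even. We look for a half of the first that has odd overlap with $z$.

If $x\not\subseteq z$, pick $i\in x\cap z$ and $j\in x\setminus z$. Split the rest of $x$ into two sets $A_0,A_1$ of size at most $k-1$. Both $A_0\cup\{i\}$ and $A_0\cup\{j\}$ define halves, and one of them has odd overlap with $z$.

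If $x\subseteq z$, then $|x|$ is even. For $|x|\le2k-2$, subsets of size $|x|/2$ and $|x|/2+1$ both define halves, and one of these sizes is odd.

By symmetry, the two generators are adjacent unless $x=z$ and $|x|=2k$. Call a pair with $x=z$ and $|x|=2k$ \emph{exceptional}. Each generator belongs to at most one such pair.

\emph{Connectedness.} Every qubit lies in generators of both types, because there is no stabilizer of weight one. The graph that joins overlapping generators of opposite types is therefore connected: its components would otherwise partition the qubits and factorize the state. It remains to join the two members of an exceptional pair by a path of adjacencies. Let $x$ be their support, so $|x|\ge4$.

Two distinct qubits $q,q'\in x$ cannot lie in exactly the same $X$-type generators. Otherwise $Z_qZ_{q'}$ would be a stabilizer supported strictly inside $x$. The same holds with the types exchanged. So at most one qubit of $x$ lies in only one $X$-type generator, and at most one lies in only one $Z$-type generator. Some $q\in x$ therefore lies in $a\ge2$ generators of one type and $b\ge2$ of the other.

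The adjacency graph of these generators contains the complete bipartite graph $K_{a,b}$ with the exceptional pairs removed, and these pairs form a matching. Such a graph is connected unless $a=b=2$ and there are two exceptional pairs, with supports $x$ and $x'$. In that case $x\cap x'$ has even size, and so contains a qubit $q'\ne q$. This qubit lies in the same four generators and, by the previous paragraph, in at least one more. The generators at $q'$ then supply the path.
\end{proof}

\section{Generating weight of hypercubic cluster states}
\label{appB}

Clearly $\eta\le2D+1$. If all sides are at least $8D$, some vertex $v$ is at distance at least $4D-1$ from every face. We show that every product $\prod_{u\in U}S_u$ with $v\in U$ has weight at least $2D+1$. The lighter stabilizers then cannot generate $S_v$.

The support of the product contains $U$, so we may assume $|U|\le2D$. Join points of $U$ at lattice distance at most two, and let $U'$ be the component of $v$. It lies within distance $4D-2$ of $v$. For each of the $2D$ signed coordinate directions $e$, choose $u\in U'$ extremal in that direction. The vertex $u+e$ lies in the box, and $u$ is its only neighbor in $U$, so it belongs to the support. These $2D$ vertices are distinct from each other and from $v$. The weight is therefore at least $2D+1$.

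\end{document}
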